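\documentclass[10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\la}{la}
\DeclareMathOperator{\pw}{pw}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Is}{\mathcal{I}^s}
\newcommand{\R}{\mathcal{R}}
\newcommand{\oN}{\mathbb{N}}
\newcommand{\fM}{\lfloor M\rfloor}
\newcommand{\fMp}{\lfloor M_+\rfloor}
\newcommand{\cp}{\mathbin{\square}}

\title{Minors and the inertia set of a signed graph\\ beyond the Strong Arnold Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A signed graph prescribes the signs of the off-diagonal entries of a real symmetric matrix, and its inertia set records how many positive and negative eigenvalues such a matrix can have. Arav, Hall, Li, and van der Holst showed that an inertia of a minor lifts to the whole signed graph if it is attained with the Strong Arnold Property. In this paper, we lift inertias that cannot be attained in this way. We determine exactly which nullity is forced by polynomially many disjoint copies of an arbitrary minor $H$. For graphs it is the proper path-width of $H$, for positive semidefinite matrices it is the largeur d'arborescence of $H$, and for signed graphs it is a signed version of proper path-width. A single forest minor of path-width $h$ forces nullity $h-O(\log h)$; here $h+1$ is an upper bound, and the Strong Arnold Property yields at most $2$. We also show that the path-width and the zero forcing number of a graph are bounded by a polynomial in its maximum nullity.
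\end{abstract}

\noindent keywords: signed graph, inertia, maximum nullity, minor, path-width, zero forcing\newline
MSC: 05C22, 05C50, 05C83, 15A03

\section{Introduction}

Let $G=(V,E)$ be a graph on $n$ vertices; it may have parallel edges, but it has no loops. A set $\Sigma\subseteq E$ turns $G$ into a \emph{signed graph} $(G,\Sigma)$. If $e\in\Sigma$, we call $e$ \emph{odd} and put $\sigma(e)=1$; otherwise we call $e$ \emph{even} and put $\sigma(e)=-1$. The set $S(G,\Sigma)$ consists of the real symmetric $V\times V$ matrices $A=[a_{u,v}]$ such that
\begin{itemize}
\item there are weights $w_e>0$ with $a_{u,v}=\sum_{e=uv}\sigma(e)w_e$ for all $u\ne v$, and
\item the diagonal entries are arbitrary.
\end{itemize}
A pair $(p,q)$ belongs to the \emph{inertia set} $\I(G,\Sigma)$ if some $A\in S(G,\Sigma)$ has exactly $p$ positive and $q$ negative eigenvalues. We write $M(G,\Sigma)$ for the largest nullity of a matrix in $S(G,\Sigma)$. Using $S(G)=\bigcup_{\Sigma}S(G,\Sigma)$ instead, we get the inertia set $\I(G)$ of Barrett, Hall, and Loewy \cite{BHL} and the maximum nullity $M(G)$. The largest nullity of a positive semidefinite matrix in $S(G)$ is denoted by $M_+(G)$.

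None of these objects is monotone under taking minors. Colin de Verdi\`ere \cite{CdV1} obtained monotonicity by admitting only matrices $A$ with the \emph{Strong Arnold Property} (SAP): no nonzero symmetric matrix $X$ with $AX=0$ vanishes on the diagonal and at all adjacent pairs. With this restriction $M_+$ becomes the parameter $\nu$ of \cite{CdV2}, and $M$ becomes the parameter $\xi$ of Barioli, Fallat, and Hogben \cite{BFH}. Arav, Hall, Li, and van der Holst \cite{AHLH} imposed the SAP on the whole inertia set, which gives the \emph{stable inertia sets} $\Is(G,\Sigma)$ and $\Is(G)$. Put $\oN^2_j=\{(p,q)\in\oN^2\mid p+q=j\}$. Their main theorem states that if $(H,\Omega)$ arises from an $n'$-vertex subgraph of $(G,\Sigma)$ by contracting $\alpha$ even and $\beta$ odd edges, then
\begin{equation}\label{eq:AHLH}
\Is(H,\Omega)+\oN^2_{n-n'}+\{(\alpha,\beta)\}\subseteq\Is(G,\Sigma)\subseteq\I(G,\Sigma).
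\end{equation}
Later minor theorems, for spectra \cite{IEPG} and for rooted graphs \cite{Rooted}, assume other strong properties of the same kind.

How much of what a minor forces does (\ref{eq:AHLH}) detect? \emph{Resigning} around a vertex reverses the parities of the edges at that vertex; it changes neither $\I$ nor $\Is$. A \emph{weak minor} of a signed graph is obtained by deleting, resigning, and contracting edges of either parity. Let $\fM(H,\Omega)$ be the minimum of $M(G,\Sigma)$ over all signed graphs that have $(H,\Omega)$ as a weak minor. This is the largest nullity that any theorem on minors can derive from $(H,\Omega)$. The corresponding \emph{minor monotone floors} $\fM(H)$ and $\fMp(H)$ of a simple graph $H$ were introduced by Barioli et al.\ \cite{Param}, who showed that
\[
\xi(H)\leq\fM(H)\leq\lp(H)\quad\text{and}\quad\nu(H)\leq\fMp(H)\leq\la(H).
\]
Here $\lp(H)$ is the least $k$ such that $H$ is a minor of the Cartesian product $K_k\cp P$ for some path $P$. If $H$ has an edge, this is the \emph{proper path-width} of $H$; see \cite{Param,TUK}. The \emph{largeur d'arborescence} $\la(H)$ of \cite{CdV2} is defined likewise, with a tree in place of $P$. That $\fM$ can exceed $\xi$ follows from the description of the graphs with $M(G)\le2$ by Johnson, Loewy, and Smith \cite{JLS}. We know of no earlier bound that shows an unbounded gap between $\fM$ and $\xi$, or between $\fMp$ and $\nu$.

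Let $rH$ denote the disjoint union of $r$ copies of $H$. Since $\xi(rH)=\xi(H)$ and $\nu(rH)=\nu(H)$ \cite{AHLH}, the inclusion (\ref{eq:AHLH}) gains no nullity from additional copies. In Section~\ref{sec:main} we show that the copies in fact close both gaps completely:
\begin{equation}\label{eq:floors}
\fM(r(H,\Omega))=\pi(H,\Omega),\qquad\fM(rH)=\lp(H),\qquad\fMp(rH)=\la(H),
\end{equation}
as soon as $r$ exceeds a fixed polynomial in the right-hand side. The parameter $\pi$ is a signed version of $\lp$, defined in Section~\ref{sec:strips}. We obtain not just a nullity, but all pairs in a region
\[
\R_n(k,c)=\{(p,q)\in\oN^2\mid n-k\leq p+q\leq n,\ p\geq c,\ q\geq c\},
\]
where $k$ is the right-hand side and $c$ is polynomial in $k$; in the third case $c=0$. In Section~\ref{sec:forests} we turn to a single minor. A forest of path-width $h$ forces nullity $h-O(\log h)$ and does not force $h+2$, whereas the stable inertia set of a forest contains no pair of nullity above $2$. For arbitrary $(H,\Omega)$, the floor $\fM(H,\Omega)$ is polynomially equivalent to the path-width $\pw(H)$.

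Our proofs use (\ref{eq:AHLH}), and for a small minor (\ref{eq:AHLH}) may still give more. We do not remove the logarithmic term for a single forest. Nor do we determine all forced pairs with $0<\min\{p,q\}<c$, or a signed analogue of the third equation in (\ref{eq:floors}).

Several ingredients come from earlier work. Forts are due to Fast and Hicks \cite{FH}, and disjoint forts were related to null vectors by Cameron et al.\ \cite{Forts}. The procedures in Lemmas~\ref{lem:signedforcing} and~\ref{lem:forcing} are forms of zero forcing \cite{AIM}, of its semidefinite variant \cite{PSD}, and of zero forcing for sign patterns (compare \cite{GB}). Lemma~\ref{lem:packing} adapts the packing argument for bounded tree-width of Robertson and Seymour \cite{RS}. The game in Lemma~\ref{lem:tokens} is a variant of the acquaintance game of Benjamini, Shinkar, and Tsur \cite{BST}. The matrix in Proposition~\ref{prop:mesh} combines the familiar exchange of two values by three additions with a sum over triangles like the one in \cite{CdV2}.

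We end with some notation. The submatrix of $A$ with rows $Y$ and columns $J$ is $A[Y,J]$, and $A[Y]=A[Y,Y]$. For $X\subseteq V$, the \emph{neighbors} of $X$ are the vertices outside $X$ that are adjacent to a vertex of $X$; they form the set $N(X)$. Two sets of vertices are \emph{separated} if they are disjoint and no edge joins them. The Northeast Lemma \cite{AHLH} says that if $(p,q)\in\I(G,\Sigma)$ and $p+q<n$, then $(p+1,q)$ and $(p,q+1)$ are in $\I(G,\Sigma)$. We use it in the following form.

\begin{lemma}\label{lem:region}
Suppose that for every integer $q$ with $c\leq q\leq n/2$, both $S(G,\Sigma)$ and $S(G,E\setminus\Sigma)$ contain a matrix with exactly $q$ negative eigenvalues and nullity at least $k$. Then $\R_n(k,c)\subseteq\I(G,\Sigma)$. If $S(G)$ contains such a matrix for every such $q$, then $\R_n(k,c)\subseteq\I(G)$.
\end{lemma}
\begin{proof}
Let $(p,q)\in\R_n(k,c)$. If $q\leq p$, then $q\leq n/2$, and the given matrix has at most $n-k-q\leq p$ positive eigenvalues, so the Northeast Lemma applies. If $p<q$, interchange $p$ and $q$, and use that $-S(G,E\setminus\Sigma)=S(G,\Sigma)$ and $-S(G)=S(G)$.
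\end{proof}

\section{Strips and upper bounds}\label{sec:strips}

In this section, we define $\pi$ and prove the upper bounds in (\ref{eq:floors}). For simple graphs these bounds are known \cite{Param,CdV2}; we include the short arguments.

A signed graph $(K,\Gamma)$ is a \emph{$k$-strip} if there are $k$-element sets $B_0,\ldots,B_\ell\subseteq V(K)$ with the following properties.
\begin{enumerate}[(S1)]
\item For each vertex $v$, the set $I(v)=\{i\mid v\in B_i\}$ is a nonempty interval of integers.
\item If $u$ and $v$ are adjacent, then $I(u)\cup I(v)$ is an interval of integers.
\item For $1\leq i\leq\ell$ and all $A\in S(K,\Gamma)$, the matrix $A[B_{i-1}\setminus B_i,B_i\setminus B_{i-1}]$ is nonsingular (or empty).
\end{enumerate}
We define $\pi(H,\Omega)$ as the least $k$ such that $(H,\Omega)$ is a weak minor of a $k$-strip. By (S1) and (S2), the set $I(Q)=\bigcup_{v\in V(Q)}I(v)$ is an interval for every connected subgraph $Q$.

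Condition (S3) is sign-nonsingularity \cite{BS}, and it is combinatorial. If $Y$ and $J$ are disjoint sets of the same size, then $\det A[Y,J]$ is a polynomial in the weights. It has one monomial, with coefficient $\pm1$, for each perfect matching between $Y$ and $J$, and any one of these monomials can be made to dominate. Hence
\begin{equation}\label{eq:sns}
\parbox{0.85\textwidth}{$A[Y,J]$ is nonsingular for all $A$ if and only if there is a perfect matching between $Y$ and $J$ and all such matchings have the same coefficient.}
\end{equation}
For example, $K_k\cp P$ is a $k$-strip whatever the signs are, so $\pi(H,\Omega)\leq\lp(H)$ for simple $H$. The signs do matter: $K_4$ with exactly one odd edge is a $2$-strip, although $M(K_4)=3$.

\begin{lemma}\label{lem:upper}
Each of $\pi$, $\lp$, and $\la$ equals its maximum over the components. For every $r\geq1$,
\[
\fM(r(H,\Omega))\leq\pi(H,\Omega),\qquad\fM(rH)\leq\lp(H),\qquad\fMp(rH)\leq\la(H),
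\]
where $H$ is simple in the last two inequalities.
\end{lemma}
\begin{proof}
Adding an isolated vertex to all sets $B_i$ turns a $k$-strip into a $(k+1)$-strip. Two disjoint $k$-strips become one if we join the last set of the first to the first set of the second by a perfect matching. This proves the first claim for $\pi$. For $\lp$ and $\la$, join the paths or trees by edges.

Let $(K,\Gamma)$ be a $k$-strip, let $A\in S(K,\Gamma)$, and let $x\in\ker A$ vanish on $B_0\cup\cdots\cup B_{i-1}$. By (S2), all neighbors of $B_{i-1}\setminus B_i$ lie in $B_0\cup\cdots\cup B_i$. So $x$ vanishes on $B_i$, by (S3). Thus a null vector that vanishes on $B_0$ is zero, and $M(K,\Gamma)\leq k$. In particular, $M(K_k\cp P)\leq k$.

Let $T$ be a tree, let $A\in S(K_k\cp T)$ be positive semidefinite, and let $x\in\ker A$ vanish on the copy of $K_k$ at a node $t$. Let $t'$ be adjacent to $t$. Let $x'$ agree with $x$ over the component of $T-t$ that contains $t'$, and be zero elsewhere. Then $x'^TAx'=x'^TAx=0$, so $Ax'=0$. The rows at $t$ now show that $x$ vanishes on the copy at $t'$. Repeating this gives $x=0$, so $M_+(K_k\cp T)\leq k$.
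\end{proof}

We need the following theorem of Ellis, Sudborough, and Turner \cite{EST}.
\begin{equation}\label{eq:EST}
\parbox{0.85\textwidth}{If $T$ is a tree with $\pw(T)\geq h\geq2$, then $T$ has a vertex $v$ such that three components of $T-v$ have path-width at least $h-1$.}
\end{equation}

\begin{lemma}\label{lem:pw}
We have $\pi(H,\Omega)\leq\pw(H)+1$, and $\lp(H)\leq\pw(H)+1$ if $H$ is simple. If $H$ has a tree of path-width at least $h$ as a minor, then $\pi(H,\Omega)\geq h$.
\end{lemma}
\begin{proof}
Take a path-decomposition of $H$ with bags of size at most $k$. Label the vertices by $1,\ldots,k$ so that each bag has distinct labels. This exhibits the underlying simple graph of $H$ as a minor of $K_k\cp P$, with every edge represented inside a copy of $K_k$. Inside these copies we may add parallel edges and choose signs freely without violating (S1)--(S3). The upper bounds follow.

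For the last claim, let a tree $T$ with $\pw(T)\geq h\geq1$ be a minor of the graph of a strip. We show by induction on $h$ that some $B_i$ contains $h$ vertices from the branch sets of $T$. This is clear for $h=1$. For $h\geq2$, take $v$ and components $T_1,T_2,T_3$ as in (\ref{eq:EST}). By induction, some $B_{i_j}$ contains $h-1$ vertices from the branch sets of $T_j$, and we may assume that $i_1\leq i_2\leq i_3$. The branch sets of $T_1$, $v$, and $T_3$ together induce a connected subgraph that meets $B_{i_1}$ and $B_{i_3}$. It therefore meets $B_{i_2}$, which gives the additional vertex.
\end{proof}

\section{Meshes and the inertia set}\label{sec:mesh}

This section and the next give two sources of nullity. The first is a system of paths that are tied together many times.

Let $2\leq k\leq z$. A \emph{$(z,k)$-mesh} in $G$ consists of at most $z$ disjoint paths $P_1,P_2,\ldots$, each with a direction, and disjoint connected subgraphs $Q_1,\ldots,Q_{z^6}$ such that
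\begin{itemize}
\item each $Q_t$ meets at least $k$ of the paths, and
\item if $t<t'$, then on each path the vertices of $Q_t$ precede those of $Q_{t'}$.
\end{itemize}
Different subgraphs $Q_t$ may meet different paths. The next lemma deals with this difficulty.

\begin{lemma}\label{lem:tokens}
Let $2\leq k\leq z$ and $d=\binom z2$. Let $L_1,\ldots,L_{d^2}$ be connected graphs whose vertex sets are subsets of $\{1,\ldots,z\}$ of size at least $k$. Put a token on each of the positions $1,\ldots,z$. In round $j$ we may do nothing, or exchange the tokens at the ends of one edge of $L_j$. Then we can play so that, among some $k$ tokens, every two are exchanged with each other in some round.
\end{lemma}
\begin{proof}
Say that two tokens have \emph{met} once they have been exchanged with each other. Divide the rounds into $d$ phases of $d$ rounds. Suppose that at the start of a phase no $k$ tokens have pairwise met. As there are only $d$ pairs, it suffices to make a new pair meet during this phase.

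Renumber the graphs of the phase as $L_1,\ldots,L_d$. For $0\leq j\leq d$, let $D_j$ be the set of unordered pairs of positions that can be occupied, after $j$ rounds of the phase, by two tokens that had not met at its start. By assumption, $D_0$ contains a pair inside each $V(L_j)$. Since $\emptyset\ne D_0\subseteq\cdots\subseteq D_d$ and $|D_d|\leq d$, we have $D_{j-1}=D_j$ for some $j$. Then $D_{j-1}$ is invariant under the transpositions along the edges of $L_j$. These generate all permutations of $V(L_j)$, so $D_{j-1}$ contains every pair inside $V(L_j)$. In particular, it contains an edge of $L_j$. Bring two tokens that had not met to this edge, and exchange them in round $j$.
\end{proof}

\begin{prop}\label{prop:mesh}
If $G$ has a $(z,k)$-mesh, then $\R_n(k,z^4)\subseteq\I(G,\Sigma)$ for every $\Sigma$, and $\R_n(k,0)\subseteq\I(G)$.
\end{prop}
\begin{proof}
Let $d=\binom z2$ and $\ell=d^2(3d+1)$; then $2\ell\leq z^6$. Take the union of $Q_1,\ldots,Q_\ell$ and the subpaths of the $P_i$ that they span. Do the same for $Q_{\ell+1},\ldots,Q_{2\ell}$. The two unions are disjoint, so we may assume that the first has at most $n/2$ vertices.

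A \emph{rung} of $Q_t$ is a path in $Q_t$ that has its ends on two different paths $P_i$, $P_j$ and has no other vertex on any path of the mesh. Form a graph on the indices $i$ for which $P_i$ meets $Q_t$, by joining $i$ and $j$ if $Q_t$ has such a rung. This graph is connected and has at least $k$ vertices. Divide the first $\ell$ of these graphs into $d^2$ consecutive blocks of $3d+1$ graphs. In a block, at most $3d$ graphs contain an edge that occurs in fewer than four graphs of the block. So each block has a graph all of whose edges occur in at least four graphs of the block. Apply Lemma~\ref{lem:tokens} to these $d^2$ graphs, and call the resulting $k$ tokens \emph{special}.

Consider an exchange along an edge $ij$. Choose rungs between $P_i$ and $P_j$ from four different subgraphs $Q_t$ of its block. Let their ends be $a_1,\ldots,a_4$ on $P_i$ and $b_1,\ldots,b_4$ on $P_j$, in this order. Mark one edge in each of the four rungs, and one edge in each of the subpaths from $a_1$ to $a_2$, from $b_2$ to $b_3$, and from $a_3$ to $a_4$. Do this for all exchanges. Let $G'$ be the union of the chosen rungs and the subpaths of the $P_i$ spanned by their ends. It has $n'\leq n/2$ vertices. The unmarked edges of $G'$ form a forest, and we let $K$ be the graph obtained by contracting them.

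An exchange gives five vertices of $K$:
\[
v_0\ni a_1,\qquad v_1\ni b_1,b_2,\qquad v_2\ni a_2,a_3,\qquad v_3\ni b_3,b_4,\qquad v_4\ni a_4.
\]
Its seven marked edges are the edges of the triangles $v_0v_1v_2$, $v_1v_2v_3$, and $v_2v_3v_4$. Thus $K$ is built from one \emph{initial} vertex on each path that is used, by adding the vertices $v_2,v_3,v_4$ for each exchange in turn. The last vertices on $P_i$ and $P_j$ are $v_0$ and $v_1$ before the exchange, and $v_4$ and $v_3$ after it. Let $U$ be the set of initial vertices of the paths whose token at the start is not special. Define the positive semidefinite matrix $A$ by
\[
x^TAx=\sum_{uvw}(x_u+x_v+x_w)^2+\sum_{u\in U}x_u^2,
\]
where the first sum runs over the three triangles of every exchange. Then $A\in S(K,E(K))$. A vector $x$ lies in $\ker A$ if and only if it vanishes on $U$ and satisfies, for every exchange,
\[
x_{v_2}=-x_{v_0}-x_{v_1},\qquad x_{v_3}=x_{v_0},\qquad x_{v_4}=x_{v_1}.
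\]
So the values of $x$ travel with the tokens, and the values of the $k$ special tokens can be chosen freely and determine $x$. Hence $\ker A$ is the column space of a matrix $Y$ with $k$ columns whose rows include $e_a^T$ and $-(e_a+e_b)^T$ for all distinct $a,b\in\{1,\ldots,k\}$. A symmetric $X$ with $AX=0$ has the form $YCY^T$ with $C$ symmetric. If $X$ has zero diagonal, these rows give $c_{a,a}=0$ and then $c_{a,b}=0$. Therefore $A$ has the SAP, and $(|V(K)|-k,0)\in\Is(K,E(K))$.

It remains to adjust the signs. The marked edges of an exchange lie on a path through $b_1,a_1,a_2,b_2,b_3,a_3,a_4,b_4$, and different exchanges give disjoint paths. So the marked edges form a forest, which we extend to a maximal forest of $G'$. Resign so that the marked edges are odd and the other edges of this forest are even. Deleting one edge from each rung destroys all cycles of $G'$, so at most $4d^2\leq z^4$ edges of $G'$ lie outside the forest. Hence the number $\beta$ of unmarked odd edges of $G'$ is at most $z^4$. By (\ref{eq:AHLH}),
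\[
\{(n'-k-\beta,\beta)\}+\oN^2_{n-n'}\subseteq\I(G,\Sigma).
\]
Thus nullity $k$ occurs with $q$ negative eigenvalues whenever $\beta\leq q\leq n/2$. This holds for every $\Sigma$, and $\beta=0$ if $\Sigma$ is the set of marked edges. Both claims now follow from Lemma~\ref{lem:region}.
\end{proof}

\section{Forts and the inertia set}\label{sec:forts}

The second source of nullity consists of null vectors with separated supports. Two such vectors violate the SAP, so (\ref{eq:AHLH}) cannot detect them.

A vector $y\in\{-1,0,1\}^V$ \emph{balances} a vertex $v$ if the numbers $\sigma(e)y_u$, for the edges $e=vu$ at $v$, are all zero or include both $1$ and $-1$. A nonempty set $F\subseteq V$ is a \emph{fort of $(G,\Sigma)$} if it is the support of a vector that balances every vertex outside $F$. If $G$ is simple, a nonempty set $F$ is a \emph{fort of $G$} if no vertex outside $F$ has exactly one neighbor in $F$. We call it \emph{connected} if $G[F]$ is connected.

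\begin{prop}\label{prop:forts}
Let $F_1,\ldots,F_{2k}$ be pairwise separated sets, each with at most $s$ neighbors.
\begin{enumerate}[(a)]
\item If they are forts of $(G,\Sigma)$, then $\R_n(k,3ks)\subseteq\I(G,\Sigma)$.
\item If they are forts of the simple graph $G$, then $\R_n(k,3ks)\subseteq\I(G)$.
\item If they are connected forts of the simple graph $G$, then $\R_n(k,0)\subseteq\I(G)$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $F=F_1\cup\cdots\cup F_k$ has at most $n/2$ vertices. Suppose that $A$ has at most $c$ negative eigenvalues and has $k$ independent null vectors supported in $F$. Subtract a large number from the diagonal entries outside $F$, one entry at a time. The $k$ null vectors persist. The number of negative eigenvalues changes by at most one in each step, and finally it is at least $n-|F|\geq n/2$. So it takes every integer value between $c$ and $n/2$. Since $(G,\Sigma)$ and $(G,E\setminus\Sigma)$ have the same forts, Lemma~\ref{lem:region} shows that it suffices to find such a matrix $A$ in each case.

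(a) Fix $i\leq k$, and let $y$ have support $F_i$ and balance all other vertices. For each $v\in N(F_i)$, choose two edges $e=vu$ with opposite nonzero values of $\sigma(e)y_u$. Let $U$ be the set of their ends in $F_i$, so that $|U|\leq2s$. Take a maximal forest $T$ of $G[F_i]$. Delete a set $D$ of at most $2s$ edges so that no component of $T-D$ contains two vertices of $U$. Change the signs of $y$ on $F_i\setminus U$ so that $\sigma(e)y_uy_v=-1$ for every edge $e=uv$ of $T-D$. The new vector still balances $N(F_i)$. So we can weight the edges between $N(F_i)$ and $F_i$ in such a way that $A[N(F_i),F_i]$ annihilates $y$. Define $A[F_i]$ by
\[
x^TA[F_i]x=\sum_{e=uv\in E(G[F_i])}-\sigma(e)y_uy_vw_e\,(y_ux_u-y_vx_v)^2,
\]
where $w_e=1$ on $T$ and $w_e=\varepsilon>0$ elsewhere. The off-diagonal entries are as required, and $Ay=0$.

Consider the subspace on which $y_ux_u=y_vx_v$ for all $uv\in D$. There, every difference in the sum is a linear combination of the differences along $T-D$, and these have coefficient $1$. So the form is positive semidefinite on this subspace if $\varepsilon$ is small. Hence $A[F_i]$ has at most $2s$ negative eigenvalues.

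The choices for different $i$ do not interfere, as the sets $F_i$ are separated. Give the remaining edges any weights, and take the diagonal outside $F$ so large that $A[V\setminus F]$ is positive definite. Then $A[V\setminus N(F)]$ has at most $2ks$ negative eigenvalues. Since $|N(F)|\leq ks$, the matrix $A$ has at most $3ks$.

(b) For each $i\leq 2k$ and each $v\in N(F_i)$, make exactly one edge between $v$ and $F_i$ odd. Make all other edges even. The indicator vector of $F_i$ then balances every vertex outside $F_i$, and (a) applies.

(c) Use the signs from (b). For $i\leq k$, let $A[F_i]$ be the Laplacian matrix of $G[F_i]$, and choose the weights so that every row of $A[N(F_i),F_i]$ sums to zero. The indicator vectors of $F_1,\ldots,F_k$ are null vectors of $A$, and they span $\ker A[F]$. Hence $A[F,V\setminus F]=A[F]C$ for some matrix $C$. So $A$ is congruent to $A[F]\oplus(A[V\setminus F]-C^TA[F]C)$, which is positive semidefinite if the diagonal outside $F$ is large.
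\end{proof}

The next lemma describes what happens if the tree-width is small and there are few separated forts.

\begin{lemma}\label{lem:packing}
Let $G$ have tree-width at most $\tau$, let $\mathcal F$ be a family of nonempty subsets of $V$, and let $m\geq1$. Then $\mathcal F$ has $m$ pairwise separated members, or there is a set $S$ with $|S|\leq3m(\tau+1)$ such that $V\setminus S$ is the union of at most $2m$ pairwise separated sets, none of which contains a member of $\mathcal F$.
\end{lemma}
\begin{proof}
Take a rooted tree-decomposition of width at most $\tau$ in which the root has an empty bag and each node has at most two children. Let $B_t$ be the bag at $t$, and let $D_t$ be the set of vertices that occur in a bag below $t$ but not in $B_t$. Then $N(D_t)\subseteq B_t$, and $D_t=V$ at the root.

Put $U_0=V$. If $U_{i-1}$ contains a member of $\mathcal F$, choose a lowest node $t_i$ such that $U_{i-1}\cap D_{t_i}$ contains a member $F_i$, and put $U_i=U_{i-1}\setminus(D_{t_i}\cup B_{t_i})$. The set $U_i$ is separated from $D_{t_i}$, so the sets $F_i$ are pairwise separated. We may therefore assume that the process stops after $j<m$ steps.

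Let $S$ be the union of the bags at $t_1,\ldots,t_j$ and at their children. Consider $U_j\setminus S$ and the sets $(U_{i-1}\cap D_t)\setminus S$, where $i\leq j$ and $t$ is a child of $t_i$. These at most $2m$ sets cover $V\setminus S$ and are pairwise separated. By the choice of the nodes $t_i$, none of them contains a member of $\mathcal F$.
\end{proof}

\section{The inertia set and disjoint subgraphs}\label{sec:main}

We now come to the main result. We first show that, in a set of vertices without forts, many disjoint subgraphs of large width produce a mesh or a large complete minor.

We use the following fact twice.
\begin{equation}\label{eq:subtrees}
\parbox{0.85\textwidth}{If each node of a tree lies in at most $s$ members of a family of $j$ subtrees, then at least $j/s$ of the members are pairwise disjoint.}
\end{equation}
Indeed, root the tree and order the subtrees by the depth of their top nodes. An earlier subtree that meets a given one contains its top node, so greedy coloring uses at most $s$ colors.

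\begin{lemma}\label{lem:signedforcing}
Let $2\leq k\leq s$, and let $X\subseteq V$ have at most $s$ neighbors. Suppose that $X$ contains no fort of $(G,\Sigma)$ with at most $s$ neighbors. Then $G[X]$ has a path-decomposition with bags of size at most $2s$. If $G[X]$ has $s^9$ disjoint connected signed subgraphs with $\pi\geq k$, then $G$ has an $(s,k)$-mesh.
\end{lemma}
\begin{proof}
Put $X_0=X$ and $B_0=N(X)$. Suppose that $X_{i-1}\subseteq X$ is nonempty, that $B_{i-1}$ is disjoint from $X_{i-1}$ and contains $N(X_{i-1})$, and that $|B_{i-1}|\leq s$. Among the vectors that are supported in $X_{i-1}$ and balance every vertex of $B_{i-1}$, choose $y$ with maximal support; the zero vector is allowed. Let $X_i$ be its support. Since $X_{i-1}$ is not a fort, the set $J_i=X_{i-1}\setminus X_i$ is nonempty. Let $Y_i$ be the set of vertices of $B_{i-1}$ that have no neighbor in $X_i$.

We claim that the columns of $A[Y_i,J_i]$ are independent for every $A\in S(G,\Sigma)$. Suppose that $A[Y_i,J_i]x=0$ with $x\neq0$, and extend $y$ by the signs of $x$. The new vector balances $Y_i$ because the weights are positive. It balances $B_{i-1}\setminus Y_i$ because $y$ already gives both signs there. This contradicts the choice of $y$.

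Hence there is a matching of $J_i$ into $Y_i$; fix one. Put $B_i=(B_{i-1}\setminus Y_i)\cup J_i$. Then $N(X_i)\subseteq B_i$ and $|B_i|\leq|B_{i-1}|$, so we can continue until $X_i$ is empty. The sets $B_i$ satisfy (S1) for $G[X\cup N(X)]$. They also satisfy (S2), since a neighbor of a vertex of $J_i$ that has appeared earlier lies in $N(X_{i-1})\subseteq B_{i-1}$. So the sets $B_{i-1}\cup B_i$ give the required path-decomposition.

The fixed matchings form at most $s$ disjoint paths that start in $B_0$ and cover $X$. Along each path, the intervals $I(v)$ follow one another without gaps or overlaps. Call $i$ a \emph{drop} if $|B_i|<|B_{i-1}|$. There are at most $s$ drops. If $i$ is not a drop, then $B_{i-1}$ and $B_i$ meet the same paths.

Each index lies in $I(Q)$ for at most $s$ of the given subgraphs $Q$. Discard the at most $s^2$ subgraphs whose interval contains a drop. By (\ref{eq:subtrees}), at least $s^6$ of the others have pairwise disjoint intervals. If we number them by increasing interval, they occur in order along each path.

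It remains to show that each such $Q$ meets at least $k$ paths. Suppose that it meets $h$ paths. For $i\in I(Q)$, let $B_i'$ consist of the vertices of $B_i$ on these paths. As $I(Q)$ contains no drop, $|B_i'|=h$. The signed subgraph induced by the union of the sets $B_i'$ contains $Q$, and these sets satisfy (S1) and (S2) for it. For $i-1,i\in I(Q)$, the fixed matching is a perfect matching between $Y_i$ and $J_i$, and it matches $B'_{i-1}\setminus B_i'$ with $B_i'\setminus B'_{i-1}$. Every perfect matching between the latter two sets extends, by the remaining edges of the fixed matching, to one between $Y_i$ and $J_i$. This multiplies all coefficients by the same sign, so (S3) follows from (\ref{eq:sns}). Thus $Q$ lies in an $h$-strip, and $h\geq k$.
\end{proof}

\begin{lemma}\label{lem:forcing}
Let $G$ be simple, let $2\leq k\leq s$, and let $X\subseteq V$ have at most $s$ neighbors. Suppose that one of the following holds.
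\begin{enumerate}[(i)]
\item $X$ contains no fort of $G$ with at most $s$ neighbors, and $G[X]$ has $s^9$ disjoint connected subgraphs with $\lp\geq k$.
\item $X$ contains no connected fort of $G$ with at most $s$ neighbors, and $G[X]$ has $s^9$ disjoint connected subgraphs with $\la\geq k$.
\end{enumerate}
Then $G$ has an $(s,k)$-mesh or a $K_{k+1}$-minor.
\end{lemma}
\begin{proof}
In case (i), the only \emph{piece} of a nonempty set $D$ is $D$ itself. In case (ii), the pieces of $D$ are the vertex sets of the components of $G[D]$. The empty set has no pieces.

We build a tree $T$ with a root $\rho$, whose other nodes are the vertices of $X$. Put $D_\rho=X$ and $B_\rho=N(X)$. Suppose that a node $x$ has been created, with $N(D_x)\subseteq B_x$ and $|B_x|\leq s$. Each piece $W$ of $D_x$ has $N(W)\subseteq B_x$, so it is not a fort. Hence some $u\in N(W)$ has exactly one neighbor $v$ in $W$. Make $v$ a child of $x$, and put
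\[
u(v)=u,\qquad W_v=W,\qquad D_v=W\setminus\{v\},\qquad B_v=(N(W)\setminus\{u\})\cup\{v\}.
\]
Then $N(D_v)\subseteq B_v$ and $|B_v|\leq|B_x|$, so the construction continues. In case (i), $T$ is a path.

The set $W_v$ consists of $v$ and its descendants, and each vertex of $N(W_v)$ is an ancestor of $v$ or lies in $N(X)$. Since $B_v\setminus B_x=\{v\}$, the nodes $y$ with $v\in B_y$ form a subtree $T(v)$. If two vertices of $X$ are adjacent in $G$, then one of them, say $v'$, is an ancestor of the other, $v$. In that case either $v'\in B_v$, or $v'=u(v)$ and $v'\in B_x$ for the parent $x$ of $v$. So $T(Q)=\bigcup_{v\in V(Q)}T(v)$ is a subtree for each connected subgraph $Q$ of $G[X]$. Give the vertices of $N(X)$ distinct colors, and give each $v\in X$ the color of $u(v)$. Then the vertices of each $B_x$ have distinct colors.

Let $Q$ be one of the given subgraphs, and let $h=\max_x|B_x\cap V(Q)|$. Working down from the root, label the vertices of $Q$ by $1,\ldots,h$. If $u(v)\in V(Q)$, give $v$ the label of $u(v)$. Otherwise give $v$ a label that no other vertex of $B_v\cap V(Q)$ has. The labels on each $B_x\cap V(Q)$ are then distinct. The branch sets $\{\text{label of }v\}\times T(v)$ show that $Q$ is a minor of $K_h\cp T$. Hence $h\geq k$, and there is a node $x(Q)$ with $|B_{x(Q)}\cap V(Q)|\geq k$.

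By (\ref{eq:subtrees}), at least $s^8$ of the subtrees $T(Q)$ are pairwise disjoint; we keep only these. Suppose first that $s^6$ of the nodes $x(Q)$ lie on one path from the root, as they do in case (i). For each color, the vertices of that color in the sets $B_x$ along this path form a path of $G$, in order of appearance. Each of the $s^6$ subgraphs $Q$ meets at least $k$ of these paths. The subtrees $T(Q)$ meet the path from the root in disjoint intervals, so the subgraphs occur in order. This is an $(s,k)$-mesh.

Otherwise we are in case (ii), and there are $s^2$ nodes $v=x(Q)$ none of which is an ancestor of another. The corresponding sets $W_v$ are disjoint and connected. Delete all of them from the color classes. Each class remains connected, since $u(v')$ is retained whenever $v'$ is. As $|N(W_v)|=|B_v|\geq k$, each $W_v$ is adjacent to at least $k$ of the remaining classes. Treat the sets $W_v$ one by one. If the classes adjacent to $W_v$ are pairwise adjacent, we have a $K_{k+1}$-minor. If two of them are not, add $W_v$ to one of the two, which makes them adjacent. The latter can happen at most $\binom s2$ times, so we find a $K_{k+1}$-minor.
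\end{proof}

By the theorem of Chekuri and Chuzhoy \cite{CC}, there is a polynomial $g$ such that every graph of tree-width more than $g(j)$ has the $j\times j$ grid as a minor. We take $g$ with positive integer coefficients. From now on, let
\[
\tau=g(k^6),\qquad s=6k(\tau+1),\qquad f(k)=s^4.
\]
So $f$ is an increasing polynomial, and $s\geq12k$.

\begin{lemma}\label{lem:dichotomy}
Let $k\geq2$. If $\R_n(k,f(k))\not\subseteq\I(G,\Sigma)$, then there is a set $S$ with $|S|\leq s$ such that $V\setminus S$ is the union of at most $4k$ pairwise separated sets, none of which contains a fort of $(G,\Sigma)$ with at most $s$ neighbors. For simple $G$, the same holds with forts of $G$ if $\R_n(k,f(k))\not\subseteq\I(G)$, and with connected forts of $G$ if $\R_n(k,0)\not\subseteq\I(G)$.
\end{lemma}
\begin{proof}
Suppose that $G$ has the $k^6\times k^6$ grid as a minor. For each of $k$ rows, take a path that runs through its branch sets in order. Together with the subgraphs induced by the branch sets of the columns, these paths form a $(k,k)$-mesh, contrary to Proposition~\ref{prop:mesh}. So $G$ has tree-width at most $\tau$. Apply Lemma~\ref{lem:packing}, with $m=2k$, to the forts of the relevant kind that have at most $s$ neighbors. Since $3ks\leq f(k)$, Proposition~\ref{prop:forts} excludes the first outcome.
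\end{proof}

\begin{thm}\label{thm:main}
Let $k\geq2$, and let $G$ be a graph with $n$ vertices.
\begin{enumerate}[(a)]
\item If $(G,\Sigma)$ has $f(k)^3$ disjoint signed subgraphs with $\pi\geq k$, then $\R_n(k,f(k))\subseteq\I(G,\Sigma)$.
\item If $G$ is simple and has $f(k)^3$ disjoint subgraphs with $\lp\geq k$, then $\R_n(k,f(k))\subseteq\I(G)$.
\item If $G$ is simple and has $f(k)^3$ disjoint subgraphs with $\la\geq k$, then $\I(G)$ contains every pair $(p,q)\in\oN^2$ with $n-k\leq p+q\leq n$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:upper}, we may assume that the subgraphs are connected. Suppose that the conclusion fails, and take $S$ as in Lemma~\ref{lem:dichotomy}. At most $s$ of the subgraphs meet $S$, and each of the others lies in one of the at most $4k$ separated sets. So one of these sets, $X$, contains at least $(s^{12}-s)/4k\geq s^9$ of the subgraphs. Moreover, $N(X)\subseteq S$.

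By Lemma~\ref{lem:signedforcing} or Lemma~\ref{lem:forcing}, $G$ has an $(s,k)$-mesh or, in cases (b) and (c), a $K_{k+1}$-minor. A mesh gives the conclusion, by Proposition~\ref{prop:mesh}. A $K_{k+1}$-minor gives $\R_n(k,0)\subseteq\I(G)$, because $\Is(K_{k+1})=\R_{k+1}(k,0)$ and $\Is(K_{k+1})+\oN^2_{n-k-1}\subseteq\Is(G)$ by \cite{AHLH}. Either way we have a contradiction.
\end{proof}

The hypotheses pass from a (weak) minor to the whole graph. So if $(H,\Omega)$ has $m$ vertices and satisfies the hypothesis of (a), we may replace $\Is(H,\Omega)$ in (\ref{eq:AHLH}) by $\Is(H,\Omega)\cup\R_m(k,f(k))$, and the left-hand side still lies in $\I(G,\Sigma)$. Some lower bound on $p$ and $q$ is needed in (a) and (b), since every tree has $M_+=1$. The nullity $k$ is best possible in all three parts, for every $H$, as the next corollary shows.

\begin{cor}\label{cor:floors}
Each of the equations
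\[
\fM(r(H,\Omega))=\pi(H,\Omega),\qquad\fM(rH)=\lp(H),\qquad\fMp(rH)=\la(H)
\]
holds whenever $r\geq f(k)^3$, where $k$ is its right-hand side and $H$ is simple in the last two equations.
\end{cor}
\begin{proof}
Lemma~\ref{lem:upper} gives the upper bounds. The lower bounds are trivial for $k=1$. For $k\geq2$, a graph that contains the $r$ copies as a (weak) minor satisfies the corresponding hypothesis of Theorem~\ref{thm:main}. It has $n\geq f(k)^3\geq2f(k)+k$ vertices, so $\R_n(k,f(k))$ contains a pair with $p+q=n-k$. In the third case we obtain $(n-k,0)$.
\end{proof}

The gain over (\ref{eq:AHLH}) can be large. There are $\varepsilon>0$ and arbitrarily large cubic graphs $H$, on $m$ vertices, of tree-width at least $\varepsilon m$; see \cite{GM}. Since $\la$ is at least the tree-width \cite{CdV2}, we get $\fMp(rH)\geq\varepsilon m$ for large $r$. On the other hand, if $A$ has nullity $j$, the symmetric solutions of $AX=0$ form a space of dimension $\binom{j+1}2$. The SAP therefore requires $\binom{j+1}2\leq|V(H)|+|E(H)|$, and so $\nu(rH)\leq\xi(rH)=\xi(H)\leq\sqrt{5m}$. In particular, $\fMp/\nu$ is unbounded.

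Corollary~\ref{cor:floors} is false for $r=1$. Almost every simple graph $H$ on $m$ vertices has $M(H)\leq0.86m$ \cite{HHMS}, while its tree-width is $m-o(m)$; see \cite{Kloks}.

\section{Forests, path-width, and bounded nullity}\label{sec:forests}

In this section, we consider a single minor. A forest of large path-width contains its own supply of disjoint subgraphs, which leads to an asymptotically exact result.

\begin{thm}\label{thm:forest}
Let $H$ be a forest of path-width $h\geq2$, and suppose that $k=h-\lceil3\log_3f(h)\rceil$ is at least $2$. If $H$ is a minor of $G$, then $\R_n(k,f(k))\subseteq\I(G,\Sigma)$ for every $\Sigma$. Consequently, for all forests $H$ of path-width $h\ge2$ and all $\Omega$,
\[
h-O(\log h)\leq\fM(H,\Omega)\leq h+1\quad\text{and}\quad h-O(\log h)\leq\fM(H)\leq h+1.
\]
\end{thm}
\begin{proof}
Apply (\ref{eq:EST}) $h-k$ times, starting from a component of path-width $h$. This gives $3^{h-k}\geq f(h)^3\geq f(k)^3$ disjoint subtrees of $H$, each of path-width at least $k$. By Lemma~\ref{lem:pw}, their branch sets induce disjoint signed subgraphs of $(G,\Sigma)$ with $\pi\geq k$. So Theorem~\ref{thm:main}(a) applies, and as $n\geq f(k)^3$, it gives $M(G)\geq M(G,\Sigma)\geq k$. The upper bounds follow from Lemmas~\ref{lem:upper} and~\ref{lem:pw}.
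\end{proof}

We do not know whether $\fM(H)=\lp(H)$ for every forest $H$. For arbitrary minors, path-width determines the floor up to a polynomial.

\begin{thm}\label{thm:pathwidth}
If $k\geq2$ and $\pw(G)\geq3f(k)$, then $\R_n(k,f(k))\subseteq\I(G,\Sigma)$ and $M(G,\Sigma)\geq k$ for every $\Sigma$. Consequently, there is a constant $\varepsilon>0$ such that every signed graph $(H,\Omega)$ satisfies
\[
\varepsilon\pw(H)^{\varepsilon}\leq\fM(H,\Omega)\leq\pw(H)+1.
\]
\end{thm}
\begin{proof}
Suppose that the inclusion fails, and take $S$ as in Lemma~\ref{lem:dichotomy}. By Lemma~\ref{lem:signedforcing}, each of the separated sets has a path-decomposition with bags of size at most $2s$. Concatenating these and adding $S$ to every bag gives $\pw(G)<3s$, a contradiction. Since $n>3f(k)$, the region contains a pair with $p+q=n-k$. The last claim follows from Lemmas~\ref{lem:upper} and~\ref{lem:pw}, because path-width is minor monotone and $f$ is a polynomial.
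\end{proof}

The signed graphs with $M(G,\Sigma)\leq1$ are described in \cite{AHLH}, and the $2$-connected ones with $M(G,\Sigma)\leq2$ in \cite{AHLH2}. Every $(k-1)$-strip has maximum nullity less than $k$. Up to a bounded number of vertices and taking weak minors, there are no other examples.

\begin{cor}
If $k\geq2$ and $M(G,\Sigma)<k$, then one can delete at most $9f(k)^4$ vertices from $(G,\Sigma)$ so that the rest is a weak minor of a $(k-1)$-strip.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:pathwidth}, $G$ has tree-width at most $3f(k)-1$. Apply Lemma~\ref{lem:packing}, with $m=f(k)^3$, to the sets that induce a signed subgraph with $\pi\geq k$. Theorem~\ref{thm:main}(a) excludes the first outcome. In the second, every component of $G-S$ has $\pi<k$, and Lemma~\ref{lem:upper} completes the proof.
\end{proof}

Finally, let $G$ be simple. In zero forcing \cite{AIM}, a blue vertex with exactly one white neighbor turns that neighbor blue. The \emph{zero forcing number} $Z(G)$ is the least number of blue vertices from which all of $G$ can be turned blue. It is well known that $M(G)\leq Z(G)$, and that the difference can be arbitrarily large; see \cite{Survey}. We obtain a polynomial bound in the other direction.

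\begin{cor}
Every simple graph $G$ satisfies $Z(G)\leq3f(M(G)+1)$.
\end{cor}
\begin{proof}
Let $k=M(G)+1$. We may assume that $n>3f(k)$, so that $\R_n(k,f(k))\not\subseteq\I(G)$. Take $S$ as in Lemma~\ref{lem:dichotomy}. On each of the at most $4k$ separated sets $X$, carry out the construction from case (i) of Lemma~\ref{lem:forcing}, which uses only the absence of forts. Color $S$ blue, together with all $v$ such that $u(v)\in S$. There are at most $s$ such vertices $v$ in each $X$. If $u(v)\in X$, then all neighbors of $u(v)$ other than $v$ lie in $S\cup(X\setminus W_v)$. So the vertices of $X$ turn blue in the order in which they were chosen. Hence $Z(G)\leq s+4ks\leq f(k)$.
\end{proof}

\end{document}
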